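\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand\cf{\operatorname{cf}}
\newcommand\LS{\operatorname{LS}}
\newcommand\Dec{\operatorname{Dec}}
\newcommand\cc{\mathcal {C}}
\newcommand\ck{\mathcal {K}}
\newcommand\cu{\mathcal {U}}
\newcommand\mon{\mathfrak {C}}

\begin{document}
\title[Stability spectra and ultrafilters]{Stability spectra of abstract elementary classes and ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the stability spectrum theorem fails for tame abstract elementary classes with amalgamation if there is a measurable cardinal. For classes with a stable independence relation, we determine all eventual stability spectra under the singular cardinal hypothesis, and we prove that the failure of the theorem is equiconsistent with a measurable cardinal.
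\end{abstract}

\maketitle

\section{Introduction}
S.\ Shelah \cite{S2} proved that, for every stable first-order theory, there is a cardinal $\kappa$ such that the theory is stable in a large enough cardinal $\lambda$ exactly when $\lambda^{<\kappa}=\lambda$. This stability spectrum theorem also holds in homogeneous model theory \cite{S1}. The problem of extending it to tame abstract elementary classes with amalgamation goes back to R.\ Grossberg and M.\ VanDieren \cite{GV}; see also \cite{BKV}. The closest result is due to S.\ Vasey \cite{V}. Assuming the singular cardinal hypothesis (SCH), he found for each such stable class a set $\Delta$ of regular cardinals such that the class is stable in a large enough $\lambda$ exactly when $\cf\lambda\notin\Delta$. Shelah's form of the theorem amounts to $\Delta$ being an initial segment of the regular cardinals. This holds under a continuity assumption on splitting and, to our knowledge, has remained open in general.

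Our aim is to answer this question negatively, assuming a measurable cardinal $\delta$, and to explain why a large cardinal appears. Corollary \ref{counter} gives a tame class with $\Delta=\{\delta\}$. The same class refutes the conjecture of W.\ Boney and M.\ VanDieren \cite{BV} on limit models, for which positive results were obtained in \cite{BV} and \cite{BM}. The class even has a stable independence relation. Theorem \ref{main} shows that, for classes with such a relation, the possible sets $\Delta$ are precisely the unions of decomposability spectra of ultrafilters. Hence the spectrum theorem holds for them if there is no inner model with a measurable cardinal.

We use the idea of T.\ Beke and J.\ Rosick\'y \cite{BR} that an abstract elementary class should be treated as an accessible category with directed colimits, with size measured by presentability rank. They show that functors preserving directed colimits eventually do not raise ranks, whereas $X\mapsto X^I$ does so unboundedly often (\cite{BR}, 4.3 and 3.2). An ultrapower functor can raise ranks at one cofinality and not at smaller ones. In Section 3 we build an accessible category whose stability is governed by such a functor, and in Section 4 we cover it by an abstract elementary class without changing sizes. The cover hides information in torsors, a device used in \cite{HS}, \cite{BS} and \cite{BU} to produce failures of categoricity and tameness. Section 5 goes in the opposite direction and extracts an ultrafilter from a forking chain, in the spirit of the \L o\'s--Eda theorem (see \cite{EM}).

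\section{Stable independence}
We refer to \cite{B} for abstract elementary classes. Signatures may be many-sorted, and $\LS(\ck)$ bounds the size of the signature. We consider classes $\ck$ with amalgamation, joint embedding and no maximal models, and work in a monster model $\mon$. A \textit{model} is a small strong submodel of $\mon$, and embeddings are strong. Every embedding of a model into $\mon$ extends to an automorphism. For possibly infinite tuples, $a\equiv_Bb$ means that an automorphism fixing $B$ sends $a$ to $b$. The classes of this relation on elements are the \textit{types} over $B$.

The class $\ck$ is \textit{stable in} $\lambda$ if there are at most $\lambda$ types over each model of cardinality $\lambda$. It is $\theta$-\textit{tame} if distinct types over a model differ over a submodel of cardinality at most $\theta$. For models $M\leq N$ of cardinality $\lambda$, we say that $N$ is \textit{universal over} $M$ if every extension of $M$ of cardinality $\lambda$ embeds into $N$ over $M$. For $\lambda\geq\LS(\ck)$, stability in $\lambda$ is equivalent to every model of cardinality $\lambda$ having a universal extension (see \cite{GV} or \cite{B}, Chapter 10). Thus, for large $\lambda$, stability depends only on the category $\ck$ and its presentability ranks.

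A \textit{chain} is an increasing continuous sequence $(M_\alpha)_{\alpha\leq\delta}$ of models. If $\delta$ is a limit ordinal, all the models have cardinality $\lambda$ and each $M_{\alpha+1}$ is universal over $M_\alpha$, then $M_\delta$ is a $(\lambda,\delta)$-\textit{limit model}. Regular cardinals are infinite, and $AB$ abbreviates $A\cup B$.

\begin{defi}\label{ind}
A \textit{stable independence relation} on $\ck$ is a relation $A\perp_MB$ between small sets $A,B$ and models $M$ with the following properties.
\begin{enumerate}
\item[(I1)] It is invariant under automorphisms and symmetric. If $A\perp_MB$ and $B'\subseteq MB$ then $A\perp_MB'$.
\item[(I2)] (Transitivity) For $M\leq N$, we have $A\perp_MNB$ if and only if $A\perp_MN$ and $A\perp_NB$.
\item[(I3)] (Existence and uniqueness) For each tuple $a$ and all $M,B$ there is $a'\equiv_Ma$ with $a'\perp_MB$, and it is unique up to $\equiv_{MB}$.
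\item[(I4)] (Local character) For each cardinal $\mu$ there is $\chi$ such that, whenever $|A|\leq\mu$ and $N$ is a model, $A\perp_MN$ for some $M\leq N$ with $|M|\leq\chi$.
\end{enumerate}
\end{defi}

\begin{rem}\label{reind}
(1) Every stable independence relation in the sense of M.\ Lieberman, J.\ Rosick\'y and S.\ Vasey gives such a relation; see \cite{LRV}, Section 8. We will not need their witness property.

(2) The type of $a$ over $N$ \textit{does not fork} over $M\leq N$ if $a\perp_MN$. Each type over $M$ has a unique nonforking extension to $N$.

(3) If $A\perp_MB$ then $A\perp_MQ$ for some model $Q\supseteq MB$. Indeed, take any model $Q'\supseteq MB$ and a copy $A'$ of $A$ over $M$ with $A'\perp_MQ'$, and move $A'$ to $A$ over $MB$.
\end{rem}

\begin{defi}
Let $\ck$ have a stable independence relation. Then $\Delta(\ck)$ consists of the regular cardinals $\delta$ for which there are a chain $(C_\alpha)_{\alpha\leq\delta}$ and a type over $C_\delta$ which forks over every $C_\alpha$, $\alpha<\delta$.
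\end{defi}

By (I4) and (I2), $\Delta(\ck)$ is a set. We call $\lambda$ \textit{$\chi$-closed} if $\lambda>2^\chi$ and $\nu^\chi\leq\lambda$ for all $\nu<\lambda$. Strong limit cardinals above $\chi$ are $\chi$-closed. Under SCH, so is every $\lambda>2^\chi$ (see \cite{J}, 5.22). The next argument is standard, cf.\ \cite{V}.

\begin{propo}\label{upper}
Let $\ck$ have a stable independence relation. There is $\chi$ such that $\ck$ is stable in every $\chi$-closed $\lambda$ with $\cf\lambda\notin\Delta(\ck)$. If $\Delta(\ck)$ is empty then $\ck$ is stable in every $\lambda\geq2^\chi$.
\end{propo}
\begin{proof}
Let $\chi\geq\LS(\ck)$ satisfy (I4) for $\mu=1$. A type over $M$ is the nonforking extension of a type over a submodel of cardinality at most $\chi$. Hence there are at most $(|M|+2)^\chi$ types over $M$. In particular, $\ck$ is stable in $2^\chi$.

Let $|M|=\lambda>2^\chi$ and $\cf\lambda\notin\Delta(\ck)$. Write $M$ as the union of a chain of smaller models $M_\alpha$, $\alpha<\cf\lambda$, of cardinality at least $2^\chi$. Each type over $M$ is the nonforking extension of a type over some $M_\alpha$. If $\lambda$ is $\chi$-closed, there are at most $\lambda$ of these. If $\Delta(\ck)$ is empty, the same bound follows by induction on $\lambda$.
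\end{proof}

\section{Ultrapowers}
All ultrafilters will be nonprincipal.

\begin{defi}
The \textit{decomposability spectrum} $\Dec(U)$ of an ultrafilter $U$ on $I$ is the set of regular cardinals $\sigma$ for which there is $g:I\to\sigma$ with $\{i: g(i)>\xi\}\in U$ for all $\xi<\sigma$. For a set $\cu$ of ultrafilters, we put $\Dec(\cu)=\bigcup_{U\in\cu}\Dec(U)$.
\end{defi}

The least element of $\Dec(U)$ is the completeness of $U$, which is $\omega$ or a measurable cardinal. If $U$ is a uniform ultrafilter on a regular cardinal $\delta$ then $\delta$ is the greatest element of $\Dec(U)$. If $U$ is moreover $\delta$-complete then $\Dec(U)=\{\delta\}$.

\begin{lemma}\label{count}
Let $U$ be an ultrafilter on $I$ and $\lambda$ an infinite cardinal.
\begin{enumerate}
\item If $\cf\lambda\in\Dec(U)$ then $|\lambda^I/U|>\lambda$.
\item If $\cf\lambda\notin\Dec(U)$ and $\lambda$ is $|I|$-closed then $|\lambda^I/U|=\lambda$.
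\end{enumerate}
\end{lemma}
\begin{proof}
Let $(\alpha_\xi)_{\xi<\cf\lambda}$ be increasing and cofinal in $\lambda$. In (1), take $g$ as in the definition. Given $f_\beta\in\lambda^I$ for $\beta<\lambda$, choose $f(i)$ outside $\{f_\beta(i):\beta<\alpha_{g(i)}\}$. Then $f$ differs modulo $U$ from each $f_\beta$. In (2), each $f\in\lambda^I$ agrees modulo $U$ with a function into some $\alpha_\xi$, and there are at most $\lambda$ such functions.
\end{proof}

Fix a set $\cu$ of ultrafilters, where $U\in\cu$ lives on $I_U$. Let $\iota$ be an infinite cardinal bounding $|\cu|$ and all $|I_U|$, and put $\theta=2^{2^\iota}$. Vector spaces are over the two-element field, and $V^{(S)}$ denotes the space of finitely supported functions $S\to V$. Consider the set-valued functor
$$
H(V)=\coprod_{U\in\cu}V^{I_U}/U.
$$
It preserves injections, so we write $H(V)\subseteq H(V')$ for $V\subseteq V'$.

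\begin{defi}
The category $\cc_\cu$ has as objects the triples $(V,L,\gamma)$ where $V$ is a vector space, $L$ is a set and $\gamma:L\to H(V)$ is a mapping. A morphism $(V,L,\gamma)\to(V',L',\gamma')$ consists of a linear injection $f:V\to V'$ and an injection $g:L\to L'$ with $\gamma'g=H(f)\gamma$. The \textit{size} of $(V,L,\gamma)$ is $|V|+|L|$.
\end{defi}

\begin{rem}\label{recat}
(1) Although $H$ need not preserve directed colimits, $\cc_\cu$ has them, and they are calculated on $V$ and $L$. Each $\gamma(a)$ comes from a subspace of dimension at most $\iota$. It follows that $\cc_\cu$ is accessible and that an object of size $\lambda>\theta$ has presentability rank $\lambda^+$.

(2) Two extensions $(V_k,L_k,\gamma_k)$, $k=1,2$, of $(V,L,\gamma)$ have a \textit{free amalgam}, formed by the pushouts $V_1\oplus_VV_2$ and $L_1\sqcup_LL_2$.
\end{rem}

\begin{lemma}\label{univ}
Let $\lambda\geq\theta$ and $|\lambda^{I_U}/U|=\lambda$ for all $U\in\cu$. Then each object $X$ of size at most $\lambda$ has an extension $X'$ of size $\lambda$ into which all extensions of $X$ of size at most $\lambda$ embed over $X$.
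\end{lemma}
\begin{proof}
Let $X=(V,L,\gamma)$. Take $V'\supseteq V$ with $\dim V'/V=\lambda$, put $L'=L\sqcup(H(V')\times\lambda)$, and extend $\gamma$ by the projection. The resulting object has size $\lambda$. Given an extension $(V_1,L_1,\gamma_1)$ of size at most $\lambda$, choose a linear injection $f:V_1\to V'$ over $V$ and an injection $j:L_1\setminus L\to\lambda$, and send $a\in L_1\setminus L$ to $(H(f)\gamma_1(a),j(a))$.
\end{proof}

\section{Abstract elementary classes}
The characterization of abstract elementary classes in \cite{BR}, 5.7, requires isomorphisms to be determined by finitary structure. The mapping $\gamma$ is not presented in this way, and naming a representative of each $\gamma(a)$ would replace the ultrapower by the full power. We will instead attach to $a$ a finitary structure which determines the class $\gamma(a)$ but none of its representatives.

Let $U\in\cu$ and $I=I_U$. Put
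$$
Z=\{(J,i): i\in J\subseteq I,\ J\notin U\}.
$$
Call $S\subseteq Z$ \textit{thin} if, for each $J$, it contains only finitely many pairs $(J,i)$. Singletons are thin, and so is the set $R_i$ of all pairs in $Z$ with second coordinate $i$. There are at most $\theta$ thin sets. Call $z:Z\to V$ \textit{admissible} if its restriction to each thin set has finite support. In this case, define $\Sigma z\in V^I$ by $(\Sigma z)(i)=\sum_{s\in R_i}z(s)$.

\begin{lemma}\label{thin}
The functions $\Sigma z$, with $z$ admissible, are precisely the functions $I\to V$ whose support is not in $U$.
\end{lemma}
\begin{proof}
Let $z$ be admissible. For each $J$ with $z(J,-)\neq0$, choose one pair $(J,i)$ in the support of $z$. These pairs form a thin set, so there are finitely many of them. Thus the support of $\Sigma z$ is covered by finitely many sets $J\notin U$. Conversely, if $x$ has support $J\notin U$, put $z(J,i)=x(i)$ and let $z$ vanish elsewhere. Then $z$ is admissible and $\Sigma z=x$.
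\end{proof}

Our signature has a sort $V$ with operations $+$ and $0$. For each $U\in\cu$ it has the following further sorts and operations, where the index $U$ is mostly suppressed. There are a sort $L_U$ and a sort $T_S$ for each thin set $S$. For $s\in S$ and $i\in I$, there are operations
$$
\pi_S:T_S\to L_U,\qquad +_s:T_S\times V\to T_S,
$$
$$
\rho_{S,s}:T_S\to T_{\{s\}},\qquad \varepsilon_i:T_{R_i}\to V.
$$
We write $L=\coprod_UL_U$ and $T_S(a)=\pi_S^{-1}(a)$.

\begin{defi}\label{class}
Let $\ck_\cu$ be the category of structures satisfying the following conditions, with all substructure embeddings as morphisms.
\begin{enumerate}
\item $V$ is a vector space.
\item The operations $+_s$, $s\in S$, are commuting actions of $V$. The resulting action of $V^{(S)}$ is free, and its orbits are the sets $T_S(a)$.
\item $\rho_{S,s}$ maps $T_S(a)$ to $T_{\{s\}}(a)$, and
$$
\rho_{S,s}(t+w)=\rho_{S,s}(t)+_sw(s),\qquad \varepsilon_i(t+w)=\varepsilon_i(t)+\sum_{s\in R_i}w(s).
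$$
\item Every $a\in L$ has a \textit{frame}, that is, a family $o=(o_S)_S$ with $o_S\in T_S(a)$ and $\rho_{S,s}(o_S)=o_{\{s\}}$ for all $s\in S$.
\end{enumerate}
\end{defi}

The \textit{value} of a frame $o$ is the function $x(o)\in V^I$ sending $i$ to $\varepsilon_i(o_{R_i})$. A family $(o_S+w_S)_S$ is again a frame if and only if $w_S(s)=w_{\{s\}}(s)$ for all $s\in S$. This says that the $w_S$ are the restrictions of one admissible function $z$, and then the new frame has value $x(o)+\Sigma z$. By \ref{thin}, the values of the frames of $a$ form exactly one class $\gamma(a)\in V^I/U$. Since embeddings preserve frames and their values, we obtain a functor
$$
\Pi:\ck_\cu\to\cc_\cu,\qquad \Pi M=(V,L,\gamma).
$$
We have $|M|+\theta=|V|+|L|+\theta$. By \ref{class} (2), $\Pi$ reflects isomorphisms.

\begin{lemma}\label{lift}
The functor $\Pi$ is surjective on objects. If $M\subseteq N$ and $N'$ are in $\ck_\cu$, $e:M\to N'$ is an embedding and $(f,g):\Pi N\to\Pi N'$ extends $\Pi e$, then $e$ extends to an embedding $\overline e:N\to N'$ with $\Pi\overline e=(f,g)$. In particular, $\Pi$ is full.
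\end{lemma}
\begin{proof}
Given $(V,L,\gamma)$, let $L_U$ be the preimage of $V^{I_U}/U$ and choose representatives $x_a$ of the classes $\gamma(a)$. Put $T_S=L_U\times V^{(S)}$, with the evident actions and projections, and $\varepsilon_i(a,w)=x_a(i)+\sum_sw(s)$. Then $((a,0))_S$ is a frame with value $x_a$. This proves the first claim.

For each $a\in L^N$ choose a frame $o$, taking it in $M$ if $a\in L^M$. Choose a frame $o'$ of $g(a)$ with value $f\circ x(o)$, taking $o'=e(o)$ if $a\in L^M$. This is possible because every representative of $\gamma(g(a))$ is the value of a frame. Now $f$, $g$ and the rule $o_S+w\mapsto o'_S+f\circ w$ define $\overline e$. For fullness, take for $M$ the initial object, in which $V=0$ and $L=\emptyset$.
\end{proof}

\begin{propo}\label{aec}
$\ck_\cu$ is an abstract elementary class with $\LS(\ck_\cu)\leq\theta$. It has amalgamation, joint embedding, no maximal models and a stable independence relation, and it is $\theta$-tame.
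\end{propo}
\begin{proof}
Conditions \ref{class} (1)--(3) pass to directed unions, and so does (4), since frames remain frames in extensions. Coherence and smoothness hold because all substructure embeddings are strong. Let $B$ be a subset of a member of $\ck_\cu$. Let $L_0$ consist of the elements of $B\cap L$ and the $\pi_S(t)$ for $t\in B\cap T_S$. Choose a frame $o$ for each element of $L_0$. Let $V_0$ be spanned by $B\cap V$, the entries of the values $x(o)$, and the entries of those $w$ for which some $o_S+w$ is in $B$. Then $V_0$, $L_0$ and the sets $o_S+V_0^{(S)}$ form a member of $\ck_\cu$ which contains $B$ and has cardinality at most $|B|+\theta$. Thus $\ck_\cu$ is an abstract elementary class.

Let $M\leq M_1,M_2$ lie in a common member of $\ck_\cu$. Using frames from $M$, we see that
\begin{equation}\tag{$*$}
\text{if $M_1\cap M_2$ agrees with $M$ on $V$ and $L$, then $M_1\cap M_2=M$.}
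\end{equation}
Given arbitrary extensions $M_1,M_2$ of $M$, take $N$ such that $\Pi N$ is the free amalgam of $\Pi M_1$ and $\Pi M_2$ over $\Pi M$. By \ref{lift}, we can lift $\Pi M_1\to\Pi N$, and then lift $\Pi M_2\to\Pi N$ so that the two lifts agree on $M$. By $(*)$, this is a disjoint amalgam. Joint embedding follows because there is an initial object. There are no maximal models because $V$ can be enlarged.

Now work in the monster model. Suppose that $M_1\cap M_2=M$ is a model. Choose a frame in $M$ for each element of $L^M$, and a frame in $M_k$ for each remaining element of $L^{M_k}$. The substructure $\langle M_1,M_2\rangle$ generated by $M_1M_2$ consists of the space $W=V^{M_1}\oplus_{V^M}V^{M_2}$, the set $L^{M_1}\cup L^{M_2}$ and the sets $o_S+W^{(S)}$. It is therefore a model, and it is determined by the span $M_1\leftarrow M\to M_2$. Consequently,
\begin{equation}\tag{$**$}
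\begin{gathered}
\text{if $e:M_1\to\mon$ fixes $M$ and $eM_1\cap M_2=M$ too,}\\
\text{then $e$ extends to an automorphism fixing $M_2$.}
\end{gathered}
\end{equation}

Put $A\perp_MB$ if there are models $M_1\supseteq MA$ and $M_2\supseteq MB$ with $M_1\cap M_2=M$. Then (I1) is clear, and disjoint amalgamation gives existence. For uniqueness, let $M_1,M_2$ witness $a\perp_MB$, let $M'_1,M'_2$ witness $a'\perp_MB$, and let $\varphi$ be an automorphism over $M$ with $\varphi a'=a$. Take models $N_1\supseteq M_1\cup\varphi M'_1$ and $N_2\supseteq M_2M'_2$, and $e:N_1\to\mon$ over $M$ with $eN_1\cap N_2=M$. By $(**)$, $a\equiv_{M_2}ea=e\varphi a'\equiv_{M'_2}a'$. Hence $a\equiv_{MB}a'$.

For (I2), let $M\leq N$ and let $a$ enumerate $A$. Take a model $M_2\supseteq NB$ and a model $M_1$ containing some $a'\equiv_Ma$, with $M_1\cap M_2=M$. The modular law and $(*)$ give $\langle M_1,N\rangle\cap M_2=N$. Thus $a'$ satisfies both sides of (I2). If $a$ satisfies either side, then $a\equiv_{NB}a'$ by one or two applications of uniqueness, so $a$ satisfies the other side.

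For (I4), given $A$ and $N$, choose models $P_n$ and $M_n\leq N$, $n<\omega$, of cardinality at most $|A|+\theta$, with $A\subseteq P_0$, $P_n\cap N\subseteq M_n$ and $P_nM_n\subseteq P_{n+1}$. Then $(\bigcup P_n)\cap N$ is the model $M=\bigcup M_n$, so $A\perp_MN$. Finally, apply this to $A=\{a,b\}$. If $a\equiv_Mb$ then $a\equiv_Nb$ by uniqueness, which proves $\theta$-tameness.
\end{proof}

\begin{theo}\label{real}
Let $\lambda\geq\theta$.
\begin{enumerate}
\item $\ck_\cu$ is stable in $\lambda$ if and only if $|\lambda^{I_U}/U|=\lambda$ for all $U\in\cu$.
\item In this case there is a model $F$ such that, for regular $\sigma\leq\lambda$, a $(\lambda,\sigma)$-limit model is isomorphic to $F$ if and only if $\sigma\notin\Dec(\cu)$.
\end{enumerate}
\end{theo}
\begin{proof}
(1) Assume the equalities and let $|M|=\lambda$. Take the extension $\Pi M\to X'$ from \ref{univ}. By \ref{lift}, it lifts to an extension $M'$ of $M$ of cardinality $\lambda$, and $M'$ is universal over $M$. Thus $\ck_\cu$ is stable in $\lambda$.

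Conversely, let $M$ have $|V|=\lambda$ and $L=\emptyset$. By \ref{lift}, for each $h\in H(V)$ there is $a_h\in L^\mon$ with $\gamma(a_h)=h$. An automorphism fixing $M$ fixes $H(V)$ pointwise. Hence the $a_h$ have distinct types over $M$, and stability gives $|H(V)|\leq\lambda$.

(2) Call a model of cardinality $\lambda$ \textit{full} if $\dim V=\lambda$ and $\gamma^{-1}(h)$ has cardinality $\lambda$ for all $h\in H(V)$. Full models exist, and any two have isomorphic images under $\Pi$. Since $\Pi$ is full and reflects isomorphisms, there is just one full model $F$ up to isomorphism.

Let $(M_\xi)_{\xi\leq\sigma}$ exhibit a $(\lambda,\sigma)$-limit model, with $\Pi M_\xi=(V_\xi,L_\xi,\gamma)$. By universality, $\dim V_{\xi+1}/V_\xi=\lambda$ and each $h\in H(V_\xi)$ has $\lambda$ preimages in $L_{\xi+1}$. Also $\gamma(L_\xi)\subseteq H(V_\xi)$. Thus $M_\sigma$ is full if and only if $H(V_\sigma)=\bigcup_{\xi<\sigma}H(V_\xi)$. This equality holds if $\sigma\notin\Dec(\cu)$, because each function $I_U\to V_\sigma$ then maps a set from $U$ into some $V_\xi$, $\xi<\sigma$. It fails if $g$ witnesses $\sigma\in\Dec(U)$, as we see by choosing $x(i)\in V_\sigma\setminus V_{g(i)}$.
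\end{proof}

\begin{coro}\label{counter}
Let $\delta$ be a measurable cardinal and $\theta=2^{2^\delta}$. There is a $\theta$-tame abstract elementary class $\ck$ with amalgamation, joint embedding, no maximal models and a stable independence relation such that:
\begin{enumerate}
\item $\ck$ is unstable in every $\lambda\geq\theta$ of cofinality $\delta$, and stable in every other $\delta$-closed $\lambda\geq\theta$.
\item There is no $\kappa$ such that, for all large enough $\lambda$, stability in $\lambda$ is equivalent to $\lambda^{<\kappa}=\lambda$.
\item $\ck$ is stable in $\theta$. The $(\theta,\sigma)$-limit models, for regular $\sigma\leq\theta$ different from $\delta$, are isomorphic to each other, but not to a $(\theta,\delta)$-limit model.
\end{enumerate}
\end{coro}
\begin{proof}
Let $\cu$ consist of one $\delta$-complete ultrafilter on $\delta$, so that $\Dec(\cu)=\{\delta\}$. Then (1) and (3) follow from \ref{count}, \ref{real} and $\theta^\delta=\theta$. In (2), stability in large strong limit cardinals of cofinality $\omega$ would force $\kappa\leq\omega$. Then $\ck$ would be stable in all large cardinals, contrary to (1).
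\end{proof}

The conjecture of \cite{BV} states that, if a class is stable in $\lambda$, the regular $\sigma$ for which the $(\lambda,\sigma)$-limit model is isomorphic to the $(\lambda,\lambda)$-limit model form an interval. Since $\cf\theta>\delta$, this set in \ref{counter} (3) contains $\omega$ and $\delta^+$ but not $\delta$.

\section{Independent chains}
In this section, $\ck$ is an arbitrary class with a stable independence relation. We write $C$ for a chain $(C_\alpha)_{\alpha\leq\delta}$, and $uC$ for its image under an embedding $u:C_\delta\to\mon$.

\begin{defi}
For chains of the same length $\delta$, we write $C\preceq N$ if $C_\alpha\leq N_\alpha$ for $\alpha\leq\delta$ and $C_{\alpha+1}\perp_{C_\alpha}N_\alpha$ for $\alpha<\delta$. Two chains $C,D\preceq N$ are \textit{independent at} $\alpha$ in $N$ if $C_{\alpha+1}\perp_{N_\alpha}D_{\alpha+1}$.
\end{defi}

By transitivity, the last condition is equivalent to $C_{\alpha+1}\perp_{C_\alpha}N_\alpha D_{\alpha+1}$.

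\begin{rem}\label{place}
We will extend embeddings in two ways. Let $C,D\preceq N$ and let $e:N_\alpha\to\mon$ be an embedding.

(1) Suppose that $d:D_{\alpha+1}\to\mon$ agrees with $e$ on $D_\alpha$ and $dD_{\alpha+1}\perp_{eD_\alpha}eN_\alpha$. Then $e\cup d$ extends to an embedding of $N_{\alpha+1}$. Indeed, extend $e$ arbitrarily, and use uniqueness to correct the extension by an automorphism fixing $eN_\alpha$.

(2) Suppose moreover that $C,D$ are independent at $\alpha$, that $c:C_{\alpha+1}\to\mon$ agrees with $e$ on $C_\alpha$, and that $cC_{\alpha+1}\perp_{eC_\alpha}eN_\alpha\cup dD_{\alpha+1}$. Then $e\cup d\cup c$ extends to an embedding of $N_{\alpha+1}$. Here we make a second correction, by an automorphism fixing $eN_\alpha\cup dD_{\alpha+1}$.
\end{rem}

We have not assumed that independence is preserved by unions of chains. The next two lemmas provide what we need in its place.

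\begin{lemma}\label{comp}
If $C\preceq N$ then $C_\delta\perp_{C_0}N_0$.
\end{lemma}
\begin{proof}
Let $\nu$ be a regular cardinal above the bound in (I4) for $|C_\delta|$. Choose a chain $(Q_j)_{j\leq\nu}$ with $Q_0=C_0$, and embeddings $e_j:N_0\to Q_{j+1}$ over $C_0$ with $e_jN_0\perp_{C_0}Q_j$.

By induction on $\alpha$, we extend the $e_j$ to embeddings $N_\alpha\to\mon$ having a common restriction $u$ to $C_\alpha$. At limits we take unions. At a successor step, extend $u$ to $C_{\alpha+1}$ so that $uC_{\alpha+1}\perp_{uC_\alpha}\bigcup_je_jN_\alpha$, and apply \ref{place} (1) to each $e_j$.

By (I4), (I2) and the choice of $\nu$, there is $j<\nu$ with $uC_\delta\perp_{Q_j}Q_\nu$. Then $e_jN_0\perp_{Q_j}uC_\delta$, and transitivity gives $e_jN_0\perp_{C_0}uC_\delta$. Since $uC_\delta=e_jC_\delta$, the claim follows from (I1).
\end{proof}

\begin{lemma}\label{grid}
If $C,D\preceq N$ are independent at every $\alpha<\delta$, then $C_\delta\perp_{N_0}D_\delta$.
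\end{lemma}
\begin{proof}
We first construct models $P_{\alpha,\beta}$, $\alpha,\beta\leq\delta$, forming a chain in each variable, and an embedding $h:N_\delta\to\mon$ over $N_0$, such that
$$
P_{0,\beta}=N_\beta,\qquad P_{\alpha,0}=hN_\alpha,\qquad P_{\alpha+1,\beta}\perp_{P_{\alpha,\beta}}P_{\alpha,\beta+1}.
$$
We proceed by induction on $\alpha$, taking unions at limits. Given the chain $P_{\alpha,\bullet}$, extend $h$ to $N_{\alpha+1}$. Using existence, build step by step a chain $P'$ with $P'_0=hN_{\alpha+1}$ and an embedding $k$ of $P_{\alpha,\delta}$ over $P_{\alpha,0}$ with $kP_{\alpha,\bullet}\preceq P'$. Apply an automorphism extending $k^{-1}$ to both $P'$ and $h$. This does not change $h$ on $N_\alpha$, and it turns $P'$ into the required $P_{\alpha+1,\bullet}$.

We have $P_{\alpha,\bullet}\preceq P_{\alpha+1,\bullet}$ and $P_{\bullet,\alpha}\preceq P_{\bullet,\alpha+1}$. By \ref{comp},
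$$
hN_{\alpha+1}\perp_{hN_\alpha}P_{\alpha,\delta}\qquad\text{and}\qquad N_{\alpha+1}\perp_{N_\alpha}P_{\delta,\alpha}.
$$
The first relation says that $hN\preceq P_{\bullet,\delta}$. Applying \ref{comp} again, we get $hN_\delta\perp_{N_0}N_\delta$, and in particular $hC_\delta\perp_{N_0}D_\delta$. Consider the diagonal chain $N'_\alpha=P_{\alpha,\alpha}$. By transitivity, the displayed relations also give
$$
hC_{\alpha+1}\perp_{hC_\alpha}N'_\alpha D_{\alpha+1}\qquad\text{and}\qquad D_{\alpha+1}\perp_{D_\alpha}N'_\alpha.
$$
Thus $hC,D\preceq N'$, and they are independent at every $\alpha$.

Finally, we construct increasing embeddings $e:N_\alpha\to\mon$ and $e':N'_\alpha\to\mon$ over $N_0$ such that $e=e'h$ on $C_\alpha$ and $e=e'$ on $D_\alpha$. At a successor step, put $B=eN_\alpha\cup e'N'_\alpha$. Extend $e|D_\alpha$ to $d$ with $dD_{\alpha+1}\perp_{eD_\alpha}B$, and then $e|C_\alpha$ to $c$ with $cC_{\alpha+1}\perp_{eC_\alpha}B\cup dD_{\alpha+1}$. Apply \ref{place} (2) to $e,d,c$ and to $e',d,ch^{-1}$. In the end, $e'hC_\delta\perp_{N_0}e'D_\delta$ reads $eC_\delta\perp_{N_0}eD_\delta$, and the claim follows by invariance.
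\end{proof}

\begin{theo}\label{extract}
For each $\delta\in\Delta(\ck)$ there is a uniform ultrafilter $U$ on $\delta$ such that $|\lambda^\delta/U|=\lambda$ for all large enough $\lambda$ in which $\ck$ is stable.
\end{theo}
\begin{proof}
Fix a chain $C$ and a type $p$ over $C_\delta$ which forks over each $C_\alpha$, $\alpha<\delta$. For embeddings $u,v:C_\delta\to\mon$, write $u\sim v$ if $u(p)$ and $v(p)$ have the same nonforking extension to a model containing $uC_\delta\cup vC_\delta$. By (I2) and (I3), the choice of this model does not matter. Hence $\sim$ is an equivalence relation, and it is invariant under automorphisms.

Call $X\subseteq\delta$ \textit{negligible} if there are $u\sim v$ and a chain $N$ such that $uC,vC\preceq N$ are independent at every $\alpha\in X$. The empty set is negligible, and so are subsets of negligible sets.

\medskip
I. \textit{No final segment $[\beta,\delta)$, $\beta<\delta$, is negligible.} Otherwise, take witnesses $u,v,N$. Applying \ref{comp} and \ref{grid} to the parts of the chains from $\beta$ on, we obtain
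$$
uC_\delta\perp_{uC_\beta}N_\beta\qquad\text{and}\qquad uC_\delta\perp_{N_\beta}vC_\delta.
$$
By transitivity and \ref{reind} (3), there is a model $Q\supseteq N_\beta\cup vC_\delta$ with $uC_\delta\perp_{uC_\beta}Q$. Let $a$ realize the common nonforking extension of $u(p)$ and $v(p)$ to a model containing $Q\cup uC_\delta$. From $a\perp_{vC_\delta}Q\cup uC_\delta$ we get $uC_\delta\perp_Qa$, and hence $uC_\delta\perp_{uC_\beta}a$. Thus $p$ does not fork over $C_\beta$, a contradiction.

\medskip
II. \textit{The union of two negligible sets is negligible.} Let $u,v,N$ be witnesses for $X$ and let $v',w,N'$ be witnesses for $Y$. We construct a chain $P$ and increasing embeddings $e:N_\alpha\to P_\alpha$ and $e':N'_\alpha\to P_\alpha$ with $ev=e'v'$ on $C_\alpha$, such that $euC,e'wC\preceq P$ are independent at each $\alpha\in X\cup Y$. This suffices, since $eu\sim ev=e'v'\sim e'w$.

We start by amalgamating $N_0$ and $N'_0$ over $C_0$, and we take unions at limits. Consider the step from $\alpha$ to $\alpha+1$. By symmetry, we may assume that $\alpha\in X$ or $\alpha\notin X\cup Y$. First extend $e'$ so that $e'N'_{\alpha+1}\perp_{e'N'_\alpha}P_\alpha$. By transitivity,
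$$
e'v'C_{\alpha+1}\perp_{evC_\alpha}P_\alpha\qquad\text{and}\qquad e'wC_{\alpha+1}\perp_{e'wC_\alpha}P_\alpha.
$$
If $\alpha\in X$, extend $eu|C_\alpha$ to $c$ with $cC_{\alpha+1}\perp_{euC_\alpha}P_\alpha\cup e'N'_{\alpha+1}$. By \ref{place} (2), we can extend $e$ so that $ev=e'v'$ and $eu=c$ on $C_{\alpha+1}$.

If $\alpha\notin X\cup Y$, extend $e$ so that $eN_{\alpha+1}\perp_{eN_\alpha}P_\alpha$. Then $euC_{\alpha+1}\perp_{euC_\alpha}P_\alpha$ and $evC_{\alpha+1}\perp_{evC_\alpha}P_\alpha$. By uniqueness, we can compose $e$ with an automorphism fixing $P_\alpha$ to get $ev=e'v'$ on $C_{\alpha+1}$.

In both cases, the requirements at $\alpha$ are met by any model $P_{\alpha+1}$ containing $P_\alpha\cup eN_{\alpha+1}\cup e'N'_{\alpha+1}$.

\medskip
III. By I and II, the negligible sets and the bounded sets generate a proper ideal on $\delta$. Let $U$ be an ultrafilter disjoint from this ideal. It is uniform because $\delta$ is regular.

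Let $\ck$ be stable in $\lambda\geq|C_\delta|+\delta+\LS(\ck)$. Build a chain $N$ of models of cardinality $\lambda$ with $C_0\leq N_0$, such that $N_\alpha$ and $N_{\alpha+1}$ are the ends of a chain $(N_\alpha^\xi)_{\xi\leq\lambda}$ in which $N^{\xi+1}_\alpha$ is universal over $N_\alpha^\xi$. For $s\in\lambda^\alpha$, $\alpha\leq\delta$, we define embeddings $u_s:C_\alpha\to N_\alpha$, increasing with $s$. We start with the inclusion and take unions at limits. If $t$ is $s$ followed by $\xi$, existence and universality give an extension $u_t:C_{\alpha+1}\to N_\alpha^{\xi+1}$ of $u_s$ with
$$
u_tC_{\alpha+1}\perp_{u_sC_\alpha}N_\alpha^\xi.
$$
For $f,g\in\lambda^\delta$, we have $u_fC,u_gC\preceq N$. If $f(\alpha)<g(\alpha)$ then $u_fC_{\alpha+1}\subseteq N_\alpha^{g(\alpha)}$, so these chains are independent at $\alpha$. Therefore $u_f\sim u_g$ implies that $\{\alpha: f(\alpha)\neq g(\alpha)\}$ is negligible, and so $f=g$ modulo $U$. Hence there are at least $|\lambda^\delta/U|$ types over $N_\delta$, and stability gives $|\lambda^\delta/U|=\lambda$.
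\end{proof}

\section{Stability spectra}

\begin{theo}\label{main}
\begin{enumerate}
\item Let $\ck$ have a stable independence relation. There is $\chi$ such that $\ck$ is stable in a $\chi$-closed cardinal $\lambda$ if and only if $\cf\lambda\notin\Delta(\ck)$. Under SCH, this applies to all $\lambda>2^\chi$.
\item The sets $\Delta(\ck)$ arising in this way are precisely the sets $\Dec(\cu)$, where $\cu$ is a set of ultrafilters.
\end{enumerate}
\end{theo}
\begin{proof}
For each $\delta\in\Delta(\ck)$, take $U_\delta$ from \ref{extract}. Since $\delta\in\Dec(U_\delta)$, Lemma \ref{count} (1) shows that $\ck$ is unstable in all large enough $\lambda$ of cofinality $\delta$. As $\Delta(\ck)$ is a set, this and \ref{upper} give (1).

Let $\sigma\notin\Delta(\ck)$ be regular, and take a large strong limit cardinal $\lambda$ of cofinality $\sigma$. Then $\ck$ is stable in $\lambda$, so $|\lambda^\delta/U_\delta|=\lambda$, and $\sigma\notin\Dec(U_\delta)$ by \ref{count} (1). Hence $\Delta(\ck)=\bigcup_\delta\Dec(U_\delta)$. Conversely, given $\cu$, comparing (1) with \ref{real} and \ref{count} at large strong limit cardinals of each cofinality yields $\Delta(\ck_\cu)=\Dec(\cu)$.
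\end{proof}

\begin{coro}\label{positive}
Assume that there is no inner model with a measurable cardinal, and let $\ck$ have a stable independence relation. Then there is $\kappa$ such that, for all large enough $\lambda$, $\ck$ is stable in $\lambda$ if and only if $\lambda^{<\kappa}=\lambda$.
\end{coro}
\begin{proof}
The assumption has two known consequences. First, SCH holds, by the covering lemma of A.\ Dodd and R.\ Jensen \cite{DJ}. Second, by a theorem of H.-D.\ Donder \cite{D}, every uniform ultrafilter $U$ on a regular cardinal $\delta$ is $(\omega,\sigma)$-regular for each infinite $\sigma<\delta$. This means that there are sets $X_\xi\in U$, $\xi<\sigma$, such that each point lies in finitely many of them. For regular $\sigma$, the function $g(i)=\sup\{\xi: i\in X_\xi\}$ shows that $\sigma\in\Dec(U)$.

By the proof of \ref{main}, $\Delta(\ck)$ is therefore the set of all regular cardinals below some regular cardinal $\kappa$. So a large enough $\lambda$ is a stability cardinal if and only if $\cf\lambda\geq\kappa$. Under SCH, and for $\lambda>2^\kappa$, this is equivalent to $\lambda^{<\kappa}=\lambda$.
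\end{proof}

By \ref{counter} and \ref{positive}, the failure of the stability spectrum theorem for classes with a stable independence relation is equiconsistent with a measurable cardinal. For the first instance of the theorem, we get an outright equivalence.

\begin{coro}
The following are equivalent.
\begin{enumerate}
\item There is no measurable cardinal.
\item Every class with a stable independence relation which is stable in arbitrarily large cardinals of cofinality $\omega$ is stable in all large enough cardinals.
\end{enumerate}
\end{coro}
\begin{proof}
By \ref{counter}, (2) implies (1). Assume (1), and let $\ck$ satisfy the hypothesis of (2). Then $\omega\notin\Delta(\ck)$ by \ref{extract} and \ref{count} (1). By \ref{main}, a least element of $\Delta(\ck)$ would be $\omega$ or measurable. Thus $\Delta(\ck)$ is empty, and \ref{upper} applies.
\end{proof}

\begin{rem}
(1) Theorem \ref{main} turns facts about ultrafilters into facts about stability. For regular $\sigma$, K.\ Kunen and K.\ Prikry \cite{KP} showed that $\sigma^+\in\Dec(U)$ implies $\sigma\in\Dec(U)$. Hence $\sigma^+\in\Delta(\ck)$ implies $\sigma\in\Delta(\ck)$. On the other hand, in the model of S.\ Ben-David and M.\ Magidor \cite{BDM} there is an ultrafilter on $\aleph_{\omega+1}$ with $\Dec(U)=\{\aleph_0,\aleph_{\omega+1}\}$. There the spectrum theorem fails for a class with $\LS(\ck)\leq2^{2^{\aleph_{\omega+1}}}$.

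(2) We do not know whether \ref{positive} extends to all stable tame classes with amalgamation. A counterexample constructed in ZFC alone would have to be of a different kind from $\ck_\cu$, since in the constructible universe it could not have a stable independence relation.
\end{rem}

\end{document}
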